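\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Embedded trapped modes for thick and for nonsymmetric horizontal cylinders in a two-layer fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider oblique linear waves in a two-layer fluid whose upper layer contains one horizontal cylinder. Trapped modes embedded in the continuous spectrum were known to exist when the cylinder is thin, symmetric and submerged to a special depth. We prove that every circular cylinder supports such modes for infinitely many wavenumbers, whatever its radius, its submergence and the density ratio. For thin cylinders we dispense with the symmetry. If the two principal dipole strengths of the cross-section are different, an explicit inequality decides whether there are four, two or no positions (depth and angle of rotation) in which the cylinder supports an embedded mode.
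\end{abstract}

\section{Introduction}

Ursell \cite{Ursell} discovered that a submerged horizontal cylinder can guide surface waves along its axis. In a homogeneous fluid the frequency of such a wave lies below the cut-off, and radiation is impossible. A fluid of two layers has two cut-offs, $\Lambda_1$ for interfacial waves and $\Lambda_2>\Lambda_1$ for surface waves. Eigenvalues below $\Lambda_1$ are discrete and can be found by variational methods \cite{NazVid}. The counterpart of Ursell's mode, considered in \cite{Kuz}, lies between the cut-offs and in general loses energy along the interface. Linton and Cadby \cite{LintCad} computed embedded modes in this interval for a pair of circular cylinders, but found none for a single one. Embedded modes in a two-layer fluid are also known for specially shaped floating bodies \cite{KMM} and, in the shallow-water approximation, for small bottom barriers \cite{RZ}.

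The closest work to ours is that of Zhevandrov, Merzon, Romero Rodr\'iguez and De la Paz M\'endez \cite{ZMRD}. Their central result, Theorem 2.3, gives an embedded mode for one cylinder in the upper layer. The cylinder has to be thin and symmetric about a vertical plane, and its submergence has to take a special value, which they show to exist for nearly equal densities and not to exist for a very light upper layer. Their later result for a quantum waveguide \cite{ZMRD2} also needs a small symmetric obstacle. We know of no existence theorem for embedded modes of the two-layer problem with a single submerged cylinder that is thick or nonsymmetric.

Our main goal is to treat the circular cylinder of \cite{LintCad} with no restriction on the parameters. We prove that {\it every} circular cylinder lying in the upper layer, for {\it every} density ratio, supports embedded trapped modes at an infinite sequence of wavenumbers $k$ along its axis. The geometry is not adjusted at all. The mirror symmetry does not explain these modes, since the continuous spectrum of the even problem still begins at $\Lambda_1$. Guided waves that exist in the continuum at isolated wavenumbers have been computed for periodic structures \cite{PE}; see \cite{YL} for their persistence under perturbations.

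Our second goal is to remove the symmetry assumption for thin cylinders. Without symmetry two real conditions have to be satisfied, and we use the angle of rotation as the second parameter. Keeping an eigenvalue in the continuous spectrum by tuning geometric parameters is an idea developed by Nazarov and his coauthors (see \cite{CDN} and its references). The leading terms of the two conditions were found in \cite{ZMRD}.

The first result has a simple heuristic explanation. The cylinder casts a shadow in the surface wave $e^{ky}$, and the amplitude of the radiated interfacial wave is a diffraction pattern of this shadow. As $k$ grows, the dark fringes of the pattern give trapped modes. The difficulty is that the radiated amplitude is exponentially small compared with the field, and waves reflected several times between the cylinder and the interface can contribute more to it than the direct wave. We show that each of these contributions oscillates too, and that they cannot cancel.

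As in \cite{ZMRD}, we split off the pole near the cut-off and obtain a secular equation and an orthogonality condition. We work with multipoles, as in \cite{LintCad}. The shadow is described by Watson's transformation \cite{Watson}, in the form with Bessel functions of imaginary order that Friedlander \cite{Fried} used for pulses.

The paper is arranged in the following way. Section 2 contains the problem and the results. Section 3 gives a reduction valid for thick and thin cylinders alike. The circular cylinder is studied in section 4 and thin cylinders in section 5. The facts about Bessel functions are proved in Appendices 1--3.

\section{Formulation and main results}
\subsection{Formulation}

We study problem $U$ of \cite{ZMRD}. The upper layer is $-b<y<0$ and the lower layer $\Omega_2$ is $y<-b$. The ratio of their densities is $\beta\in(0,1)$, and $\alpha=1-\beta$. The cross-section of the cylinder is bounded by a smooth simple closed curve $\Gamma$ in the upper layer, and $\Omega_1$ is the part of this layer outside $\Gamma$. For potentials $e^{i(kz-\omega t)}\phi_{1,2}(x,y)$ with $k>0$, and with the spectral parameter $\lambda=\omega^2/{\rm g}$, the problem reads
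\begin{align}
&\Delta\phi_j=k^2\phi_j\ \text{ in }\Omega_j,\qquad \partial\phi_1/\partial n=0\ \text{ on }\Gamma,\label{U1}\\
&\phi_{1y}=\lambda\phi_1\ \text{ for }y=0,\label{U2}\\
&\beta(\phi_{1y}-\lambda\phi_1)=\phi_{2y}-\lambda\phi_2,\quad \phi_{1y}=\phi_{2y}\ \text{ for }y=-b.\label{U3}
\end{align}
Interfacial waves with total wavenumber $\tau$ satisfy $\lambda=\lambda_1(\tau)$, where
$$
\lambda_1(\tau)=\frac{\alpha\tau\tanh b\tau}{1+\beta\tanh b\tau}=\tau\,\frac{1-e^{-2b\tau}}{\kappa+e^{-2b\tau}},\qquad \kappa=\frac{1+\beta}{\alpha}>1.
$$
Clearly $\lambda_1'>0$. The cut-offs are $\Lambda_1=\lambda_1(k)$ and $\Lambda_2=k$, and the continuous spectrum is $[\Lambda_1,\infty)$. By an {\it embedded trapped mode} we mean a nonzero solution with $\phi_j\in H^1(\Omega_j)$ and $\Lambda_1<\lambda<\Lambda_2$. We write $\lambda=\Lambda_2(1-\sigma^2)$ with $\sigma>0$.

\subsection{Main results}

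We begin with the circular cylinder.

\begin{teo}\label{T1}
Let $b>0$ and $0<\beta<1$, and let $\Gamma$ be the circle of radius $r$ centered at $(0,-a)$, where $0<r<\min(a,b-a)$. There is a sequence $k_0<k_1<k_2<\dots\to\infty$ such that, for $k>k_0$, problem $U$ has an embedded trapped mode if and only if $k$ is one of $k_1,k_2,\dots$. The mode is unique up to a factor and is even in $x$, and
\begin{equation}\label{sig1}
\sigma=\sqrt{2\pi kr}\;e^{-2k(a-r)}\,(1+o(1)),\qquad k=k_j\to\infty.
\end{equation}
\end{teo}

Now fix $k,b,\beta$ and consider thin cylinders. Let $\Gamma_0$ be a smooth simple closed curve enclosing the area $S$, let $\Gamma_\vartheta$ be its rotation about the origin through the angle $\vartheta\in\R/2\pi\mathbb Z$, and let
$$
\Gamma=(0,-a)+\ve\Gamma_\vartheta,\qquad 0<a<b,\quad \ve\to+0.
$$
Let $\Psi_1,\Psi_2$ be harmonic outside $\Gamma_\vartheta$, vanish at infinity and satisfy $\partial\Psi_j/\partial n=n_j$ on $\Gamma_\vartheta$, where the normal $n$ points into the cylinder. The matrix of dipole strengths is
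\begin{equation}\label{M}
M_{jl}(\vartheta)=\frac1{2\pi}\Big(S\delta_{jl}+\int_{\Gamma_\vartheta}\Psi_jn_l\,dl\Big),\qquad \mu=M_{22},\quad \nu=M_{12}.
\end{equation}
By Green's formula it is symmetric and its eigenvalues satisfy $\mu_+\ge\mu_->S/2\pi$. It rotates together with the contour, so that
\begin{equation}\label{nu}
\nu(\vartheta)=\tfrac12(\mu_+-\mu_-)\sin2(\vartheta-\vartheta_0)
\end{equation}
for some $\vartheta_0$. Let $\tau_1>k$ be the root of $\lambda_1(\tau)=k$. We call an angle $\vartheta^*$ {\it admissible} if $\nu(\vartheta^*)=0$ and $\mu=\mu(\vartheta^*)$ satisfies
\begin{equation}\label{adm}
\frac{S}{2\pi\mu}<\frac{\beta\tau_1}{\alpha\tau_1-k}=\frac\beta\alpha\Big(1+\frac1{\coth b\tau_1-\alpha}\Big).
\end{equation}
To such an angle we assign the depth
\begin{equation}\label{astar}
a^*=\frac1{\tau_1}\Big(\operatorname{artanh}\frac k{\tau_1}+\operatorname{artanh}\frac{kS}{2\pi\mu\tau_1}\Big).
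\end{equation}

\begin{teo}\label{T2}
{\rm(i)} Let $\mu_-\ne\mu_+$ and let $\vartheta^*$ be admissible. Then $0<a^*<b$, and there is a neighborhood of $(a^*,\vartheta^*)$ which, for every small $\ve$, contains exactly one pair $(a,\vartheta)$ for which problem $U$ has an embedded trapped mode. This pair is $(a^*,\vartheta^*)+O(\ve)$.

{\rm(ii)} Let $\vartheta^*$ be admissible and let $\Gamma_{\vartheta^*}$ be symmetric about the $y$-axis; $\mu_-=\mu_+$ is allowed. Then for $\vartheta=\vartheta^*$ and every small $\ve$ there is exactly one such $a$ near $a^*$, and $a=a^*+O(\ve)$.

In both cases the mode is unique up to a factor, and
\begin{equation}\label{sig2}
\sigma=\frac{\ve^2k^2}{\sqrt2}\,\frac{\beta e^{-2ak}}{\beta+\alpha e^{-2bk}}\,(S+2\pi\mu)+O(\ve^3).
\end{equation}

{\rm(iii)} Conversely, let $\Gamma_0$ be arbitrary, and let embedded trapped modes exist along a sequence $(\ve_l,a_l,\vartheta_l)\to(0,a,\vartheta)$ with $0<a<b$. Then $\vartheta$ is admissible and $a=a^*$.
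\end{teo}

The existence statement in (ii) and the leading term of (\ref{sig2}) are those of \cite[Theorem 2.3]{ZMRD}. If $\mu_-\neq\mu_+$, then $\nu$ has four zeros, two with $\mu=\mu_+$ and two with $\mu=\mu_-$. So, away from the free surface and the interface, a thin cylinder has exactly four, two or no trapping positions, according as (\ref{adm}) holds for both of $\mu_\pm$, for $\mu_+$ only, or for neither.

\begin{obs}\rm
The existence question is left open for thick noncircular cylinders, and for thin ones that have $\mu_-=\mu_+$ and no axis of symmetry. We give no numerical value for $k_0$, and we do not consider $\lambda\ge\Lambda_2$.
\end{obs}

\subsection{Limiting cases}
\begin{enumerate}
\item The left-hand side of (\ref{adm}) is less than $1$ and the right-hand side exceeds $\beta/\alpha$. Hence (\ref{adm}) holds for all contours and all $k,b$ as soon as $\beta\ge1/2$.
\item If $\beta\to0$ with $k$ fixed, the right-hand side tends to $0$ and the modes of Theorem \ref{T2} disappear, in agreement with \cite{ZMRD}. Theorem \ref{T1} concerns large $kr$ and holds for every $\beta$.
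\item If $k\to\infty$ with $\beta$ fixed, the right-hand side tends to $\kappa>1$. Thus (\ref{adm}) holds for every density ratio when $k$ is large.
\end{enumerate}

\section{Reduction of the problem}
\subsection{System for the multipole coefficients}

Put $c=b-a$, $x=\rho\sin\theta$, $y+a=\rho\cos\theta$, and let $\Gamma$ lie in the disc $\rho\le r$, where $r<\min(a,c)$. Sums in $n$ run over $\mathbb Z$, and integrals with no limits are over $\R$. From now on $t$ is a complex variable, and
$$
s=\Re t,\qquad \tau=k\cosh t,\qquad p=k\sinh t,\qquad e^\pm_t=e^{\pm\tau(y+a)+ipx}.
$$
The generating function of $I_n$ and the integral $K_n(z)=\frac12\int e^{-z\cosh t+nt}dt$ give
\begin{equation}\label{pw}
\begin{aligned}
e_t^\pm&=\sum(\pm1)^ne^{\pm nt}I_n(k\rho)e^{in\theta},\\
K_n(k\rho)e^{in\theta}&=\frac{(\pm1)^n}2\int e^{\pm nt}e_t^\mp\,dt\qquad\text{for }\pm(y+a)>0.
\end{aligned}
\end{equation}
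Define
$$
T_n=-\frac{I_n'(kr)}{K_n'(kr)},\qquad B(t)=\sum T_ne^{nt},\qquad F(t)=B(t+i\pi).
$$
We have $T_n=T_{-n}>0$ and $T_n\sim2(kr/2)^{2n}/(n!(n-1)!)$ as $n\to+\infty$. So $B$ and $F$ are even entire functions. For fixed $k$ and any $r'>r$ we have $T_n\le CI_n(kr')^2$, and hence
\begin{equation}\label{apriori}
|B(2t)|\le B(2s)\le Ce^{2kr'\cosh s}.
\end{equation}

Let $\mathscr X$ and $\mathscr Y$ be the spaces of sequences with $\|X\|^2=\sum|X_n|^2/T_n$ and $\|Y\|^2=\sum T_n|Y_n|^2$. They are dual under $\langle X,Y\rangle=\sum X_nY_n$. Their norms are equivalent to the $H^1$ norms of
$$
v^{\rm s}=\sum X_nK_n(k\rho)e^{in\theta}\quad(\rho>r),\qquad v=\sum Y_nI_n(k\rho)e^{in\theta}\quad(\rho<r).
$$
Given $v$, let $v^{\rm s}$ be the unique $H^1$ solution of $\Delta v^{\rm s}=k^2v^{\rm s}$ in the whole exterior of $\Gamma$ with $\partial(v+v^{\rm s})/\partial n=0$. This defines a bounded operator $\hat T:Y\mapsto X$. For the circle $\rho=r$ it is the isometry $X_n=T_nY_n$.

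By (\ref{pw}), $v^{\rm s}=\int Ue_t^-dt$ above the disc and $v^{\rm s}=\int De_t^+dt$ below it, where
\begin{equation}\label{UD}
U=\tfrac12\sum X_ne^{nt},\qquad D=\tfrac12\sum(-1)^nX_ne^{-nt},\qquad |U|,|D|\le\|X\|B(2s)^{1/2}.
\end{equation}
Let $\phi_1=v^{\rm s}+v$ with $v=\int(d\,e_t^++u\,e_t^-)\,dt$. The second condition in (\ref{U3}) gives $\phi_2=\int(D+d-ue^{2c\tau})e_t^+dt$. Then (\ref{U2}) and the first condition in (\ref{U3}) become
\begin{equation}\label{refl}
d=f\,(U+u),\quad u=h\,(D+d),\qquad f=\frac{\tau+\lambda}{\tau-\lambda}e^{-2a\tau},\quad h=\frac{\tau-\lambda}{\tau-\kappa\lambda}e^{-2c\tau}.
\end{equation}
The solution of (\ref{refl}) is
\begin{equation}\label{ud}
u=\frac{(\tau-\lambda)e^{-2c\tau}}{Z}\,E,\qquad d=f\,(U+u),
\end{equation}
where
$$
E=D+fU,\qquad Z=\tau-\kappa\lambda-(\tau+\lambda)e^{-2b\tau}=(\kappa+e^{-2b\tau})(\lambda_1(\tau)-\lambda).
$$
For $\Lambda_1<\lambda<\Lambda_2$ the function $Z$ has exactly two real zeros $t=\pm\gamma$, $\gamma>0$, and they are simple.

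\begin{prop}\label{crit}
Embedded trapped modes are in linear one-to-one correspondence with the nonzero $X\in\mathscr X$ such that
\begin{equation}\label{sys}
X=\hat TY,\qquad Y_n={\rm p.v.}\!\int\big(d\,e^{nt}+(-1)^nu\,e^{-nt}\big)dt,
\end{equation}
with $u,d$ given by {\rm(\ref{ud})}, and
\begin{equation}\label{ort}
E(\pm\gamma)=0.
\end{equation}
\end{prop}
{\bf Proof}. Given a mode, Green's formula splits $\phi_1$ into a double layer potential $v^{\rm s}$ on $\Gamma$ and a function $v$ which is an $H^1$ solution in the whole layer. The Fourier transform in $x$ gives locally square integrable $u,d$ satisfying (\ref{ud}). This forces (\ref{ort}), and (\ref{sys}) follows from (\ref{pw}). If $X=0$, then $u=d=0$ and the mode vanishes.

Conversely, under (\ref{ort}) the functions $u,d$ are smooth on $\R$. By (\ref{apriori}) and (\ref{UD}), $d=O(e^{-(2a-r')\tau})$ and $u=O(e^{-(2c-r')\tau})$, where we may take $r'<\min(a,c)$. By Plancherel's theorem the integrals above define an $H^1$ solution. Its component $v^{\rm s}$ is nonzero, so it is nontrivial.$\quad\blacksquare$

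\subsection{Secular equation}\label{s32}

Write $\lambda=k\cos\chi$, so that $\sigma=\sqrt2\sin(\chi/2)$. Take $\eta>0$ so small that $\pm\gamma$ are the only zeros of $Z$ in $|\Im t|\le\eta$. For fixed $k$, one $\eta$ serves for all $\lambda\in[\Lambda_1,\Lambda_2]$, since $\lambda_1'>0$ and $Z\sim\tau$ as $|s|\to\infty$. Put
$$
\int^*=\frac12\Big(\int_{\R+i\eta}+\int_{\R-i\eta}\Big).
$$
Besides $\pm\gamma$, the only possible poles of $u,d$ in this strip are the poles $\pm i\chi$ of $d$, and
$$
\Res_{\pm i\chi}d=\mp2iQ\cot\chi\;U(\pm i\chi),\qquad Q=\frac{\beta e^{-2a\lambda}}{\beta+\alpha e^{-2b\lambda}}.
$$
If $\chi>\eta$, the principal value in (\ref{sys}) equals $\int^*$. If $\chi<\eta$, the residue theorem gives
\begin{equation}\label{split}
Y=2\pi Q\cot\chi\,\langle X,Y^{\rm c}\rangle Y^{\rm c}+\hat GX,
\end{equation}
where $Y^{\rm c}_n=\cos n\chi$, $Y^{\rm s}_n=\sin n\chi$ and
\begin{equation}\label{G}
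(\hat GX)_n=\int^*\big(d\,e^{nt}+(-1)^nu\,e^{-nt}\big)dt-2\pi Q\cot\chi\,\langle X,Y^{\rm s}\rangle Y^{\rm s}_n.
\end{equation}
The sequence $(e^{nt})$ has norm $B(2s)^{1/2}$ in $\mathscr Y$. So for small $\eta$ the operator $\hat G:\mathscr X\to\mathscr Y$ is bounded, and it is analytic in $a$ and in $\chi$ near $\chi=0$.

Suppose that $\|\hat G\hat T\|<1$. Then a nonzero solution of (\ref{sys}) has $\langle X,Y^{\rm c}\rangle\ne0$ and, up to a factor, is given by
\begin{equation}\label{sol}
Y=(1-\hat G\hat T)^{-1}Y^{\rm c},\qquad X=\hat TY.
\end{equation}
This pair solves (\ref{sys}) if and only if $\chi$ satisfies the secular equation
\begin{equation}\label{sec}
\tan\chi=2\pi Q\langle X,Y^{\rm c}\rangle.
\end{equation}
For real $\chi$ both $\hat T$ and $\hat G$ preserve the property $X_{-n}=\overline{X_n}$, which says that the potential is real. Hence the right-hand side of (\ref{sec}) is real and $E(-\gamma)=\overline{E(\gamma)}$. If $\Gamma$ is symmetric about the $y$-axis, then also $X_{-n}=X_n$. In that case $U,D,u,d,E$ are even, and real on $\R$.

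\section{Circular cylinder of arbitrary radius}

This section contains the proof of Theorem \ref{T1}. After scaling, $r=1$ and $a,c>1$. Throughout, $k\to\infty$ and the constants $C$ do not depend on $k$. We need three lemmas, which are proved in the appendices.

\begin{lem}\label{LB}
For each $\vf_0<\pi$, uniformly in $|\Im t|\le\vf_0$,
$$
B(t)=\sqrt{\frac k\pi\cosh\frac t2}\;e^{2k\cosh(t/2)}(1+o(1)).
$$
\end{lem}

\begin{lem}\label{LP}
For large $k$ there are real numbers $A_m$ and $k<\ell_1<\ell_2<\dots$, and a function $P$ with $P(t)-i/(2\pi t)$ entire, such that
\begin{equation}\label{P}
P(t)+P(-t)=\tfrac12F(t),\qquad P(t)=\tfrac12\sum_{m\ge1}A_me^{i\ell_mt}\quad(\Im t>0).
\end{equation}
With certain constants $\omega_1,A_1^0>0$, and for $m\ge2$,
\begin{equation}\label{ell}
\begin{gathered}
\ell_1=k+\omega_1k^{1/3}+o(1),\qquad A_1\sim A_1^0k^{1/3},\\
|A_m|\le Ck^{1/3},\qquad \ell_m-\ell_1\ge C^{-1}m^{2/3}k^{1/3}.
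\end{gathered}
\end{equation}
For every small $\eta>0$,
\begin{equation}\label{Pb}
|tP(t)|\le Ce^{4\eta k\cosh(s/2)},\qquad|\Im t|\le2\eta.
\end{equation}
\end{lem}

\begin{lem}\label{LF}
For each fixed $t>0$ we have $\liminf k^{-1/3}F(t)<0<\limsup k^{-1/3}F(t)$.
\end{lem}

\subsection{Solution of the secular equation}\label{s41}

Define $\gamma_*>0$ by $\cosh\gamma_*=\kappa$. Fix $\delta>0$ with $1+2\delta<\min(a,c)$. Then fix $\eta>0$, small compared with $\delta/\kappa$ and $\gamma_*$, such that $1+2\delta\le\min(a,c)\cos\eta$. By Lemma \ref{LB} and the Cauchy--Schwarz inequality, for all complex $t,t'$,
\begin{equation}\label{Bb}
|B(t+t')|\le B(2s)^{1/2}B(2s')^{1/2}\le Ce^{(1+\delta)k(\cosh s+\cosh s')}.
\end{equation}
For $|\Im t|\le1$ we have $Z/k=\cosh t-\kappa\cos\chi+O(e^{-kb})$. By Rouch\'e's theorem $\pm\gamma$ are the only zeros there, so our $\eta$ may be used in section \ref{s32} for all large $k$.

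Let first $\chi$ be complex with $|\chi|\le1/k$. Denote by $\mathcal S$ the set of points of the strip $|\Im t|\le\eta$ whose distance from $0$ and $\pm\gamma_*$ is at least $\eta/4$. On $\mathcal S$,
\begin{equation}\label{fh}
|f|+|h|+|(\tau-\lambda)e^{-2c\tau}/Z|\le Ce^{-2(1+2\delta)k\cosh s},
\end{equation}
and hence
\begin{equation}\label{udb}
|u|+|d|+|fU|\le C\|X\|e^{-(1+3\delta)k\cosh s}.
\end{equation}
Since $|\cos n\chi|\le e^{|n|/k}$ and $|\sin n\chi|\le k|\chi|e^{|n|/k}$, we have $\|Y^{\rm c}\|^2\le2B(2/k)\le C\sqrt k\,e^{2k}$ and $\|Y^{\rm s}\|^2\le2k^2|\chi|^2B(2/k)$. Together with (\ref{Bb}) and (\ref{udb}) this gives $\|\hat G\|\le Ce^{-2\delta k}$.

Thus (\ref{sol}) applies, and the right-hand side of (\ref{sec}) is analytic and exponentially small for $|\chi|\le1/k$. By Rouch\'e's theorem (\ref{sec}) has exactly one root $\chi(k)$ in this disc, and the root is simple and real. At this root
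$$
\langle X,Y^{\rm c}\rangle=\tfrac12\big(B(0)+B(2i\chi)\big)(1+o(1))=\sqrt{k/\pi}\,e^{2k}(1+o(1)).
$$
Therefore
\begin{equation}\label{chi}
\chi(k)=2\sqrt{\pi k}\,e^{-2k(a-1)}(1+o(1))>0.
\end{equation}

There are no embedded modes with $\chi>1/k$. Indeed, take $\int^*$ along the lines $\Im t=\pm\eta'$, where $\eta'\in\{\eta,\eta/2\}$ and $|\eta'-\chi|\ge\eta/4$. Since $\kappa\cos\chi>\kappa\Lambda_1/k=1-o(1)$, the bounds (\ref{fh}), (\ref{udb}) hold on these lines. The residue terms occur only if $\chi<\eta'$, and then their norm is at most $Cke^{-2ak\cos\eta}B(0)$. So the map $X\mapsto Y$ in (\ref{sys}) has norm $O(ke^{-2\delta k})$, and $X=0$.

From now on $\chi=\chi(k)$ and $X$ is given by (\ref{sol}). Put
$$
\mathcal A(k)=E(\gamma).
$$
This number is real. By Proposition \ref{crit}, for large $k$ an embedded mode exists exactly when $\mathcal A(k)=0$. It is then unique and even, and (\ref{chi}) gives (\ref{sig1}).

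The function $\mathcal A$ is analytic. To see this, note that $\hat G$ is also bounded in the spaces that correspond to a radius slightly greater than $1$. By the asymptotics of $T_n$, the matrix entries $\sqrt{T_n}\,G_{nn'}\sqrt{T_{n'}}$ decrease geometrically in $|n|+|n'|$, uniformly in a complex neighborhood of a given $(k,\chi)$. They therefore define an analytic family of operators in $l^2$, and the Implicit Function Theorem applies to (\ref{sec}).

It remains to prove that $\mathcal A$ takes both signs for arbitrarily large $k$. Its large zeros will then form an infinite sequence with no finite limit point.

\subsection{Expansion in reflections from the interface}

Since $\|X\|\le Ce^{(1+\delta)k}$, (\ref{udb}) gives
\begin{equation}\label{small}
|u|+|d|+|fU|\le Ce^{-2\delta k\cosh s}\quad\text{on }\mathcal S.
\end{equation}
The same holds for any smaller $\eta$, with another $C$. Let $\pm\gamma'$ be the real poles of $h$. By (\ref{chi}) and the form of $Z$, each of $\chi$, $\gamma-\gamma_*$ and $\gamma'-\gamma_*$ is $O(e^{-2\delta k})$. Introduce the notation
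$$
\mathcal D[\psi]=\frac{\psi(i\chi)+\psi(-i\chi)}2+\int^*d\,\psi\,dt,\qquad \hat B\psi(t)=\frac12\int^*B(t+t')\psi(t')\,dt'.
$$
Since $X$ is even, (\ref{sol}) says that $X_n=T_n\big(\mathcal D[e^{nt}]+(-1)^n\int^*ue^{-nt}dt\big)$. Substitution in (\ref{UD}) yields
\begin{equation}\label{D}
D=D_0+\hat Bu,\qquad D_0(t)=\tfrac12\mathcal D[F(t-\cdot)].
\end{equation}
By (\ref{P}) and (\ref{Pb}),
\begin{equation}\label{PF}
|P(t-t')|+|F(t-t')|\le Ce^{2\eta k(\cosh s+\cosh s')}
\end{equation}
when $|\Im(t-t')|\le2\eta$ and $|t-t'|\ge\eta/8$. So, by (\ref{small}), the integral in $D_0(\gamma)$ is $O(e^{-\delta k})$. By Cauchy's estimate for $F'$ we have $F(\gamma\pm i\chi)=F(\gamma_*)+O(e^{-\delta k})$. Finally $fU$ is regular at $\gamma$, and is $O(e^{-2\delta k})$ there by (\ref{small}) and the maximum principle. Hence
\begin{equation}\label{A1}
\mathcal A=\tfrac12F(\gamma_*)+\hat Bu(\gamma)+O(e^{-\delta k}).
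\end{equation}
The first term is the direct wave. To study the second, we split $D_0+d$ into the two waves that pass on either side of the cylinder.

\begin{lem}\label{LPP}
There is a function $\mathcal P$, holomorphic in $\Im t>-\eta$ apart from at most simple poles at $\pm i\chi$ and $\pm\gamma$, with the following properties:

{\rm(a)} $\mathcal P(-\bar t)=\overline{\mathcal P(t)}$, and $\mathcal P(t)+\mathcal P(-t)=D_0(t)+d(t)$ for $|\Im t|<\eta$;

{\rm(b)} $|\mathcal P(t)|\le Ce^{2\eta k\cosh s}$ for $t\in\mathcal S$ with $|\Im t|\le\eta/2$;

{\rm(c)} for each $\vf>0$, $\mathcal P(t)=\frac12A_1e^{i\ell_1t}(1+o(1))$ uniformly in $\Im t\ge\vf$.
\end{lem}
{\bf Proof}. For $|\Im t|<\eta$ put $\mathcal P(t)=\frac12d(t)+\mathcal D[P(t-\cdot)]$. Then (a) follows from (\ref{P}), since $d$ is even and real, and (b) follows from (\ref{small}) and (\ref{PF}).

The singular part of $P(t-t')$ is the Cauchy kernel $1/(2\pi i(t'-t))$. So $\mathcal D[P(t-\cdot)]$ jumps by $\frac12d(t)$ when $t$ crosses the line $\Im t=\eta$ upwards, and $\mathcal P$ continues to $\Im t>\eta$ as
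$$
\mathcal P(t)=\mathcal D[P(t-\cdot)]=\tfrac12\sum_m A_m\,\mathcal D[e^{-i\ell_m(\cdot)}]\,e^{i\ell_mt}.
$$
To estimate the coefficients, move the lines of integration to $\Im t=\pm\eta'$, where $\eta'=\min(\eta,\vf/2)$. By (\ref{small}),
$$
\mathcal D[e^{-i\ell(\cdot)}]=\cosh\ell\chi+O(e^{\eta'\ell-2\delta k}).
$$
This is $1+o(1)$ for $\ell=\ell_1$ and $O(e^{\vf(\ell-\ell_1)/2})$ for $\ell\ge\ell_1$. Now (c) follows from (\ref{ell}).$\quad\blacksquare$

\medskip
From now on we integrate in $\hat B$ along $\Im t'=\pm\eta/2$, which does not change $\hat Bu$. Put
$$
\hat B_+\psi(t)=\frac12\int_{\R+i\eta/2}B(t+t')\psi(t')\,dt',\qquad \|\psi\|_*=\sup|\psi(t)|e^{-(1+\delta)k\cosh s}.
$$
By (\ref{Bb}) and (\ref{fh}), the operators $\hat Bh$ and $\hat B_+h$ have norm $O(e^{-2\delta k})$. Here the supremum is taken over the lines of integration for the argument, and over $\mathbb C$ for the image.

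By (\ref{refl}) and (\ref{D}), $u=h(D_0+d)+h\hat Bu$. Iterating this equation and using (a), we get
\begin{equation}\label{W}
\hat Bu(\gamma)=W(\gamma)+W(-\gamma)=2\Re W(\gamma),\qquad W=\sum_{j\ge1}(\hat Bh)^j\mathcal P.
\end{equation}
The entire function $W$ satisfies $W=\hat Bh(\mathcal P+W)$. In this equation we move the lower line onto the upper one. The points $\pm i\chi$ give no contribution, because $h$ vanishes there. Thus
$$
W=\hat B_+h(\mathcal P+W)+W_0,\qquad W_0(t)=\frac14\oint B(t+t')\,h(t')\,(\mathcal P+W)(t')\,dt',
$$
where the integral is over the circles $|t'\mp\gamma_*|=\eta/2$. The poles of $h$ are simple, so $W(t')$ may be replaced in this integral by $W(\pm\gamma')$. These two numbers are complex conjugate. By (\ref{Bb}), (\ref{fh}) and (b),
$$
\|W_0\|_*\le Ce^{-(1+3\delta-2\eta)k\cosh(\gamma_*-\eta/2)}\,(1+|W(\gamma')|).
$$
Since $\eta$ is small and $\cosh\gamma_*>1$, inverting $1-\hat B_+h$ gives, for $t_0=\gamma$ and $t_0=\gamma'$,
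\begin{equation}\label{WJ}
W(t_0)=\sum_{j=1}^NJ_j(t_0)+O(e^{-\delta k})(1+|W(\gamma')|),\qquad J_j=(\hat B_+h)^j\mathcal P.
\end{equation}
Here $N$ is large but independent of $k$. The terms with $j>N$ are included in the remainder, because $\|J_j\|_*\le(Ce^{-2\delta k})^j$.

\subsection{Asymptotics of the reflected waves}

\begin{lem}\label{LJ}
There are complex constants $C_j\ne0$, $\Phi_j$ and $\zeta_j$, $j\ge1$, such that for $t_0=\gamma$ and $t_0=\gamma'$
$$
J_j(t_0)=(C_j+o(1))\,k^{1/3}\exp\{k\Phi_j+i\omega_1k^{1/3}\zeta_j\}.
$$
The numbers $\zeta_j$ are pairwise distinct, and $\Re\zeta_j>0$, $\Im\zeta_j>0$.
\end{lem}
{\bf Proof}. We have
\begin{equation}\label{J}
J_j(t_0)=2^{-j}\int_{(\R+i\eta/2)^j}\mathcal P(t_j)\prod_{l=1}^jB(t_{l-1}+t_l)\,h(t_l)\;dt_1\cdots dt_j.
\end{equation}
By Lemmas \ref{LB} and \ref{LPP}, the exponential part of the integrand is $e^{k\Phi+i(\ell_1-k)t_j}$, where
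$$
\Phi=\sum_{l=1}^j\Big(2\cosh\frac{t_{l-1}+t_l}2-2c\cosh t_l\Big)+it_j.
$$
We study $\Phi$ for $t_0=\gamma_*$.

{\it The saddle point}. Put $z_l=(t_{l-1}+t_l)/2$ for $l\le j$, and $z_{j+1}=i\pi/2$. The critical points of $\Phi$ satisfy
\begin{equation}\label{saddle}
\sinh t_l=\frac{\sinh z_l+\sinh z_{l+1}}{2c},\qquad l=1,\dots,j.
\end{equation}
The function $\sinh$ maps the half-strip $\Pi=\{\Re t\ge0,\ 0\le\Im t\le\pi/2\}$ homeomorphically onto the closed first quadrant. So (\ref{saddle}) is a fixed point equation for a continuous map of $\Pi^j$ into itself. On $\Pi$ we have $\sinh s\le|\sinh t|\le\cosh s$. Hence the map preserves the compact convex set where all $\Re t_l\le L$, provided that $L\ge\gamma_*$ and $\coth L\le c$. Brouwer's theorem gives a solution $t_l^*=s_l^*+i\vf_l^*$.

This solution is interior. Indeed, $\Re\sinh z_1>0$ because $t_0>0$. By (\ref{saddle}) we get $\Re\sinh t_1^*>0$, that is, $s_1^*>0$ and $\vf_1^*<\pi/2$. Then $\Re\sinh z_2>0$, and so on up to $t_j^*$. In the same way, starting from $\Im\sinh z_{j+1}=1$ and going backwards, we get $\vf_l^*>0$ for all $l$. We put $\zeta_j=t_j^*$.

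Equation (\ref{saddle}) determines $z_l\in\Pi$, and hence $t_{l-1}$, from $t_l$ and $z_{l+1}$. If $\zeta_j=\zeta_{j'}$ with $j<j'$, then the two solutions, read backwards, agree for $j$ steps. The entry with index $j'-j\ge1$ of the longer one would then be the real number $\gamma_*$, which is impossible. So the $\zeta_j$ are distinct.

{\it The contour}. For $t_l=s_l+i\vf_l$, with $s_0=\gamma_*$ and $\vf_0=0$,
$$
\Re\Phi=\sum_{l=1}^j\Big(2\cos\frac{\vf_{l-1}+\vf_l}2\cosh\frac{s_{l-1}+s_l}2-2c\cos\vf_l\cosh s_l\Big)-\vf_j.
$$
Let $\vf=\vf^*$. On the orthant $s_l\ge0$ put $q_l=\sinh^2(s_l/2)$. Then
$$
\cosh s_l=1+2q_l,\qquad \cosh\frac{s_{l-1}+s_l}2=\sqrt{(1+q_{l-1})(1+q_l)}+\sqrt{q_{l-1}q_l}.
$$
Geometric means are concave, so $\Re\Phi$ is concave in $q$. Its Hessian is negative definite in the open orthant, because $dq_0=0$ and
$$
d^2\sqrt{q_{l-1}q_l}=-\tfrac14\sqrt{q_{l-1}q_l}\,(dq_l/q_l-dq_{l-1}/q_{l-1})^2.
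$$
Hence the critical point $s^*$ is the only maximum on the orthant, it is nondegenerate, and
\begin{equation}\label{coer}
\Re\Phi\le C-C^{-1}\sum_l\cosh s_l.
\end{equation}
Replacing all $s_l$ by $|s_l|$ does not decrease $\Re\Phi$, and increases it if some $s_{l-1}s_l<0$. Since $s_0>0$, these conclusions hold on all of $\R^j$.

{\it Deformation of the contour}. Put $v_l=|\sinh(s_l/2)|$. For $\vf\in(0,\pi/2)^j$ we have $\Re\Phi\le-4H_\vf(v)+O(1+|v|)$, with equality on the orthant, where
\begin{align*}
H_\vf(v)&=c\sum_{l=1}^jv_l^2\cos\vf_l-\sum_{l=2}^jv_{l-1}v_l\cos\frac{\vf_{l-1}+\vf_l}2\\
&=H_0\big((v_l\cos\tfrac{\vf_l}2)_l\big)-H_0\big((v_l\sin\tfrac{\vf_l}2)_l\big).
\end{align*}
The form $H_0$ is positive definite, since $c>1$. So $H_\vf$ is positive definite exactly when the matrix $\operatorname{diag}(\tan(\vf_l/2))$ has norm less than $1$ with respect to $H_0$. This is a convex condition on the numbers $\tan(\vf_l/2)$. It holds when all $\vf_l=\eta/2$. It also holds for $\vf^*$, by (\ref{coer}) and because the off-diagonal coefficients of $H_\vf$ are nonpositive. We can therefore pass from the contour in (\ref{J}) to $\R^j+i\vf^*$ through contours $\R^j+i\vf$ on which the integrand is holomorphic and decays uniformly. The integral does not change.

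{\it Laplace's method}. On $\R^j+i\vf^*$ substitute $s=s^*+k^{-1/2}\tilde s$. The factor $e^{i(\ell_1-k)(t_j-\zeta_j)}$ has modulus $1$, and it tends to $1$ because $\ell_1-k=O(k^{1/3})$. Replacing $t_0$ by $\gamma_*$ changes $k\Phi$ by $O(ke^{-2\delta k}\cosh(s_1/2))$, which is negligible by (\ref{coer}). The factors $\sqrt k$ from $B$ cancel the Jacobian. By dominated convergence we obtain the stated formula, in which $C_j$ is a positive multiple of
$$
\prod_{l=1}^j\Big(\sqrt{\cosh z_l^*}\;\frac{\cosh t_l^*-1}{\cosh t_l^*-\kappa}\Big)\int_{\R^j}e^{\frac12\Phi''(t^*)\tilde s\cdot\tilde s}\,d\tilde s.
$$
The matrix $\Re\Phi''(t^*)$ is negative definite, so the Gaussian integral is not zero. Hence $C_j\neq0$.$\quad\blacksquare$

\subsection{Embedded eigenvalues}

Formula (\ref{WJ}) with $t_0=\gamma'$ gives $|W(\gamma')|\le1+2\sum_{j\le N}|J_j(\gamma')|$. Combining (\ref{A1}), (\ref{W}), (\ref{WJ}) and Lemma \ref{LJ}, we obtain
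\begin{equation}\label{final}
\mathcal A(k)=\frac12F(\gamma_*)+2k^{1/3}\Re\sum_{j=1}^N(C_j+o(1))\,e^{k\Phi_j+i\omega_1k^{1/3}\zeta_j}+O(e^{-\delta k}).
\end{equation}

Suppose first that $\Re\Phi_j\le0$ for all $j\le N$. The second term then tends to $0$, since $\Im\zeta_j>0$. By Lemma \ref{LF}, $\mathcal A$ takes both signs for arbitrarily large $k$.

Suppose now that $\Phi_*=\max_{j\le N}\Re\Phi_j>0$. Among the indices at which this maximum is attained, let $\mathcal N$ be the set of those at which $\Im\zeta_j$ takes its least value $\vf_*$. Since $\eta$ in (\ref{Pb}) is arbitrary, $F(\gamma_*)=O(e^{k\Phi_*/2})$. Hence
$$
\tfrac12k^{-1/3}e^{-k\Phi_*+\omega_1\vf_*k^{1/3}}\mathcal A(k)=\Re\sum_{j\in\mathcal N}C_je^{i(k\Im\Phi_j+\omega_1k^{1/3}\Re\zeta_j)}+o(1).
$$
For real $\xi,\xi'$, the mean of $e^{i(\xi k+\xi'k^{1/3})}$ over $[\bar k,2\bar k]$ tends to $0$ as $\bar k\to\infty$, unless $\xi=\xi'=0$. The numbers $\Re\zeta_j$, $j\in\mathcal N$, are positive and distinct. So the right-hand side is bounded, its mean tends to $0$, and the mean of its square tends to $\frac12\sum_{\mathcal N}|C_j|^2>0$. Such a function cannot be eventually nonnegative or eventually nonpositive.

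In both cases $\mathcal A$ takes both signs for arbitrarily large $k$. By section \ref{s41}, this completes the proof of Theorem \ref{T1}.$\quad\blacksquare$

\section{Thin cylinder of arbitrary cross-section}

Here we prove Theorem \ref{T2}. The depth $a$ varies in a compact subinterval of $(0,b)$, and $r<\min(a,c)$ is fixed.

\subsection{Asymptotics of the scattering operator}

\begin{lem}\label{LT}
Let $v,\tilde v$ have the coefficients $Y,\tilde Y\in\mathscr Y$, and let $X=\hat TY$. Then
\begin{equation}\label{Tform}
2\pi\sum X_n\tilde Y_{-n}=\ve^2\big(k^2Sv\tilde v+2\pi\nabla v\cdot M(\vartheta)\nabla\tilde v\big)\big|_{(0,-a)}+O(\ve^3\|Y\|\|\tilde Y\|).
\end{equation}
This formula may be differentiated in $\vartheta$. In particular, $\hat T$ and $\partial_\vartheta\hat T$ are $O(\ve^2)$.
\end{lem}
{\bf Proof}. Let $\|Y\|=\|\tilde Y\|=1$. Then $v,\tilde v$ and their derivatives are uniformly bounded for $\rho\le r/2$. Put $\phi=(v+v^{\rm s})|_\Gamma$. By the Wronskian of $I_n$ and $K_n$, the left-hand side of (\ref{Tform}) is $\int_{\rho=r/2}(v^{\rm s}\tilde v_\rho-\tilde vv^{\rm s}_\rho)\,dl$. By Green's formula it equals
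\begin{equation}\label{Green}
-\int_\Gamma\phi\,\frac{\partial\tilde v}{\partial n}\,dl.
\end{equation}

The trace satisfies $(\frac12+\hat K_\ve)\phi=v$, where $\hat K_\ve$ is the double layer operator on $\Gamma$ with the kernel $\frac1{2\pi}\partial_{n'}K_0(k|{\bf r}-{\bf r}'|)$. Rescale $\Gamma$ to $\Gamma_\vartheta$, with coordinates $r_1,r_2$. In the space of continuous functions, $\hat K_\ve=\hat K_0+O(\ve^2\ln\ve)$, where $\hat K_0$ is the corresponding operator for the Laplace equation. The operator $\frac12+\hat K_0$ is invertible, and $(\frac12+\hat K_0)(r_j-\Psi_j)=r_j$ by Green's formula (see \cite[section 3.2 and Appendix 3]{ZMRD}). The divergence theorem gives
$$
(\tfrac12+\hat K_\ve)1=1+\frac{k^2S}{2\pi}\ve^2\ln\ve+O(\ve^2).
$$
Therefore, with $v$ and its derivatives taken at $(0,-a)$,
$$
\phi=\Big(1-\frac{k^2S}{2\pi}\ve^2\ln\ve\Big)v+\ve\sum_{j=1}^2(r_j-\Psi_j)\,\partial_jv+O(\ve^2).
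$$
We substitute this in (\ref{Green}), and use (\ref{M}) and $-\int_\Gamma\partial_n\tilde v\,dl=\ve^2k^2S\tilde v(0,-a)+O(\ve^3)$. The result is (\ref{Tform}).

Rotating $\Gamma$ is the same as rotating $v$ and $\tilde v$ in the opposite direction. So differentiation in $\vartheta$ replaces $v$ or $\tilde v$ by its angular derivative, to which the same argument applies.$\quad\blacksquare$

\subsection{Embedded eigenvalue}

If $\chi$ is bounded away from $0$, we can take $\eta<\chi/2$ in section \ref{s32}. The map $X\mapsto Y$ in (\ref{sys}) is then bounded uniformly in $\lambda$. Since $\hat T=O(\ve^2)$, there is no mode for small $\ve$. So only small $\chi$ need be considered.

For small $\chi$ formula (\ref{sol}) applies. The right-hand side of (\ref{sec}) is analytic in $\chi$ and is $O(\ve^2)$, together with its derivatives in $a$ and $\vartheta$. Hence (\ref{sec}) has exactly one small root, and this root is real and $O(\ve^2)$. The sequence $Y_n\equiv1$ corresponds to $e^{k(y+a)}$, so $v=e^{k(y+a)}+O(\ve^2)$. Lemma \ref{LT} with $\tilde Y=Y^{\rm c}$ now gives
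$$
\chi=\ve^2Qk^2(S+2\pi\mu)+O(\ve^3)>0,
$$
which is (\ref{sig2}). By Proposition \ref{crit}, a mode exists exactly when $E(\gamma)=0$, and it is then unique.

By (\ref{pw}), $E(t)=\frac12\sum X_n\tilde Y_{-n}$, where $\tilde Y$ corresponds to
$$
\tilde v=e^-_{-t}+fe^+_{-t}=\frac{2e^{-a\tau}}{\tau-\lambda}(\tau\cosh\tau y+\lambda\sinh\tau y)\,e^{-ipx}.
$$
Put $g(y)=\tau_1\cosh\tau_1y+k\sinh\tau_1y$; this function is positive. By Lemma \ref{LT},
\begin{equation}\label{RJ}
\frac{2\pi(\tau_1-k)e^{a\tau_1}}{k\ve^2}\,E(\gamma)=\mathcal R-i\mathcal J+O(\ve)
\end{equation}
in $C^1$ with respect to $(a,\vartheta)$, where, as in \cite{ZMRD},
$$
\mathcal R=kS\,g(-a)+2\pi\mu(\vartheta)\,g'(-a),\qquad \mathcal J=2\pi\nu(\vartheta)\sqrt{\tau_1^2-k^2}\;g(-a).
$$
The quotient
$$
g'(-a)/g(-a)=\tau_1\tanh\big(\operatorname{artanh}(k/\tau_1)-a\tau_1\big)
$$
has a negative derivative in $a$. It equals $k$ at $a=0$ and, by the dispersion relation, $-k\beta\tau_1/(\alpha\tau_1-k)$ at $a=b$. Hence $\mathcal R$ vanishes for some $a\in(0,b)$ if and only if (\ref{adm}) holds. The zero is then unique and simple, and it is given by (\ref{astar}). So the common zeros of $\mathcal R$ and $\mathcal J$ are exactly the points $(a^*,\vartheta^*)$, and (iii) follows from (\ref{RJ}).

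At such a point $\partial_a\mathcal R\ne0$ and $\partial_a\mathcal J=0$. If $\mu_-\ne\mu_+$, then $\partial_\vartheta\mathcal J\ne0$ by (\ref{nu}). The Jacobian of $(\mathcal R,\mathcal J)$ is then nonzero, and (i) follows from (\ref{RJ}) by the Implicit Function Theorem. In case (ii), $E(\gamma)$ is real for $\vartheta=\vartheta^*$, and the same argument applies to the single equation $\mathcal R+O(\ve)=0$. This completes the proof of Theorem \ref{T2}.$\quad\blacksquare$

\appendix
\section{Appendix 1. Asymptotics of the function $B$}

In the appendices $n$ is complex. Put
$$
T(n)=-\frac{I_n'(k)}{K_n'(k)},\qquad R(n)=\frac{I_n'(k)}{I_{-n}'(k)},\qquad G(n)=\frac{\pi T(n)}{\sin\pi n}.
$$
The identity $I_{-n}-I_n=\frac2\pi K_n\sin\pi n$ gives
\begin{equation}\label{Gid}
G=\frac{2R}{R-1},\qquad G(n)+G(-n)=2.
\end{equation}
At an integer $n$ the residue of $G$ is $(-1)^nT_n$. The other poles are zeros of $K_n'(k)$. At such a zero, Bessel's equation gives
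$$
-n^2\int_k^\infty|K_n(x)|^2\frac{dx}x=\int_k^\infty\big(|K_n'(x)|^2+|K_n(x)|^2\big)\,x\,dx.
$$
So these zeros have the form $\pm i\ell_m$ with $k<\ell_1<\ell_2<\dots$. We define $\tilde G=G$ for $\Re n>0$, and $\tilde G(n)=G(n)-2=-G(-n)$ for $\Re n<0$.

Fix $\psi\in(0,\pi/2)$. We use Debye's approximation: for $n=k\sinh\zeta$ with $\zeta=\xi+i\psi$,
\begin{equation}\label{Debye}
T(n)=\pi^{-1}e^{2k(\cosh\zeta-\zeta\sinh\zeta)}(1+o(1))\quad\text{uniformly in }\xi\ge0.
\end{equation}
It follows from Laplace's method, with the large parameter $k\cosh\xi$, applied to
\begin{align*}
-K_n'(k)&=\frac12\int e^{-k\cosh w+nw}\cosh w\,dw,\\
I_n'(k)&=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{k\cosh w-nw}\cosh w\,dw.
\end{align*}
For the first integral take the line $\Im w=\psi$. For the second take the segment from $\xi-i\pi$ to $\xi+i(\pi-\psi)$, with horizontal rays going to the right from its ends. On both contours the real part of the exponent has its only maximum, a nondegenerate one, at the saddle point $w=\zeta$.

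\medskip\noindent
{\bf Proof of Lemma \ref{LB}}. Let $\Im t=2\psi$. We sum the residues of $G(n)e^{n(t-i\pi)}$ between the curves $\mathcal C_\pm=\{k\sinh(\xi\pm i\psi):\xi\in\R\}$. Between them $\tilde G$ decays faster than any exponential, away from the integers. We obtain
$$
B(t)=\frac1{2\pi i}\Big(\int_{\mathcal C_-}-\int_{\mathcal C_+}\Big)\tilde G(n)e^{n(t-i\pi)}dn-\frac1{\pi i}\int_{-ik\sin\psi}^{ik\sin\psi}e^{n(t-i\pi)}dn.
$$
The last term is $O(ke^{k(\pi-2\psi)\sin\psi})$. It is negligible, since $(\pi-2\psi)\sin\psi<2\cos\psi$. The integrand at $\bar n\in\mathcal C_-$ is smaller than that at $n\in\mathcal C_+$ by the factor $e^{-(2\pi-4\psi)\Im n}$, where $\Im n\ge k\sin\psi$. The exponent in (\ref{Debye}) is even in $\zeta$, so the contribution of $\mathcal C_+$ is
$$
\frac k\pi\int_{\R+i\psi}e^{k(2\cosh\zeta-(2\zeta-t)\sinh\zeta)}(1+o(1))\cosh\zeta\,d\zeta.
$$
The derivative of the exponent is $k(s-2\xi)\cosh\zeta$. Hence its real part has a single maximum, at the saddle point $\zeta=t/2$. Laplace's method, with the large parameter $k\cosh(s/2)$, gives the required formula uniformly on the line $\Im t=2\psi$. By conjugation it holds on $\Im t=-2\psi$.

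By (\ref{apriori}), the relative error grows at most like $\exp(Ce^{|s|/2})$ between these lines. The strip has width less than $2\pi$, so the Phragm\'en--Lindel\"of principle extends the estimate to it.$\quad\blacksquare$

\section{Appendix 2. Zeros of $K'_{i\ell}(k)$}

Put $A_m=-\Res_{i\ell_m}G$ and $L_m=\ell_m-k$.

\begin{lem}\label{LZ}
For large $k$ the zeros $\ell_m$ are simple and the $A_m$ are real. For fixed $m$,
\begin{equation}\label{low}
L_m=\omega_mk^{1/3}+o(1),\qquad A_m\sim A_m^0k^{1/3},
\end{equation}
where $0<\omega_1<\omega_2<\dots$ and $A_m^0>0$. There is $m_0$ such that, uniformly in $m\ge m_0$ and for each $j\ge0$,
\begin{gather}
L_m\ge C^{-1}m^{2/3}k^{1/3},\qquad k\,\partial_kL_m\ge C^{-1}k^{1/12}L_m^{3/4},\label{high1}\\
k^j\partial_k^jL_m=O(L_m),\qquad k^j\partial_k^jA_m=O(k^{1/3}).\label{high2}
\end{gather}
\end{lem}
{\bf Proof}. For real $\ell>0$ we have $|R(i\ell)|=1$, and the $\ell_m$ are the roots of $R(i\ell)=1$. If $R(i\ell)=e^{-2i\Sigma}$, then $A_m=1/\partial_\ell\Sigma$ at $\ell=\ell_m$, by (\ref{Gid}).

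{\it The first zeros}. The integral for $I_n'$ in Appendix 1 can be written as
$$
I_{i\ell}'(k)=\frac{e^{\pi\ell/2}}{2\pi}\int e^{i(k\sinh w-\ell w)}\sinh w\,dw,
$$
taken along the broken line through $\infty-\frac{3\pi i}2$, $-\frac{3\pi i}2$, $0$, $\pi e^{i\pi/6}$, $\infty+\frac{\pi i}2$. On this line $\Im(\sinh w-w)>0$ for $w\ne0$. Let $\ell=k+(k/2)^{1/3}x$, and rescale $w$ by $(2/k)^{1/3}$. We obtain the usual Airy approximation
$$
I'_{\pm i\ell}(k)=\tfrac12e^{\pi\ell/2}(2/k)^{2/3}\big(\Bi'(-x)\mp i\Ai'(-x)+O(k^{-2/3})\big),
$$
uniformly for bounded complex $x$. The zeros $0<x_1<x_2<\dots$ of $\Ai'(-x)$ are simple, and $\Ai\Bi'-\Ai'\Bi=1/\pi$. This gives (\ref{low}), with $\omega_m=2^{-1/3}x_m$ and $A_m^0=2^{-1/3}/(\pi x_m\Ai(-x_m)^2)$.

{\it The remaining zeros}. We use the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Olver}. Along a path on which $\Re\int q$ increases, the equation $V''=q^2V$ has a solution $q^{-1/2}e^{\int q}(1+\epsilon)$ with $|\epsilon|,|\epsilon'/q|\le e^{\mathcal V}-1$. Here $\mathcal V$ is the integral of $|q^{-1/2}(q^{-1/2})''|$ along the path.

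Let $k,\ell$ be complex, with $|k|<|\ell|$ and $|\arg k|,|\arg\ell|\le\pi/16$. The functions $V(w)=I_{\pm i\ell}(\ell e^w)$ satisfy this equation with $q=\pm i\ell\sqrt{1-e^{2w}}$. Take the ray that comes from $\infty e^{\pm5\pi i/8}$ to $\ln(k/\ell)$. Since $|\arg\sqrt{1-e^{2w}}|<\pi/4$ for $\Re w<0$, the function $\Re\int q$ increases along it, and $V$ is the solution that vanishes at its infinite end. Also
$$
\mathcal V=O(\mathcal E),\qquad \mathcal E=|\ell|^{1/2}(|\ell|-|k|)^{-3/2}.
$$
Normalizing by Stirling's formula, we find for small $\mathcal E$
$$
kI'_{\pm i\ell}(k)=(2\pi)^{-1/2}(\ell^2-k^2)^{1/4}e^{\pi\ell/2}e^{\mp i(k\Theta(\xi)-\pi/4)}(1+O(\mathcal E)),
$$
where $\xi=\ell/k$ and $\Theta(\xi)=\int_1^\xi\operatorname{arcosh}x\,dx$. Hence $\Sigma=k\Theta(\xi)+O(1)$.

For real $\xi>1$ we have $\Theta\le(\xi-1)\Theta'\le2\Theta$ and $\Theta\le(\xi-1)^{3/2}$. Take a real point $(\xi,k)$ with $k$ and $k\Theta(\xi)$ large. Around it consider the complex bidisc whose radii are a small fixed multiple of $\xi-1$ and $k$. In this bidisc $\mathcal E$ is small and $\Sigma$ is analytic. By Cauchy's estimates, in the variables $(\xi,k)$,
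\begin{equation}\label{dS}
(\xi-1)\partial_\xi\Sigma=k(\xi-1)\Theta'+O(1),\qquad k\,\partial_k\Sigma=k\Theta+O(1).
\end{equation}
So $\Sigma$ increases with $\ell$ and the zeros are simple. The zeros for which $k\Theta$ is bounded are covered by the Airy approximation, so $k\Theta(\ell_m/k)=\pi m+O(1)$. This gives the first inequality in (\ref{high1}).

Center the bidisc at $\xi=\ell_m/k$ and rescale it to unit size. Then $\Sigma/m$ is bounded, and its derivative in the first variable at the center is bounded below, uniformly in $m\ge m_0$. By the Implicit Function Theorem, $L_m$ and $A_m$ continue analytically to a disc of radius $k/C$ around $k$. There they are $O(L_m)$ and $O(1/\Theta'(\xi))=O(k^{1/3})$, respectively. Cauchy's estimates give (\ref{high2}).

Finally, put $\xi=\cosh w$, so that $w=O(\ln m)$. By (\ref{dS}), for large $m$,
$$
\partial_kL_m=\frac{\sinh w}w-1+O\Big(\frac{\xi-1}m\Big)\ge\frac{\xi-1}{C(1+w)}.
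$$
Since $1+w\le C\xi^{1/4}$, we get $k\,\partial_kL_m\ge C^{-1}L_m^{3/4}(L_m^{-1}+k^{-1})^{-1/4}$. This gives the second inequality in (\ref{high1}).$\quad\blacksquare$

\section{Appendix 3. The function $P$ and the oscillation of $F$}

{\bf Proof of Lemma \ref{LP}}. The estimates (\ref{ell}) follow from Lemma \ref{LZ}. For $\Im t>0$ define $P$ by the series in (\ref{P}).

Fix $k$. The power series of $I_{\pm n}$ and Stirling's formula give
$$
R(n)=-\frac{(ek/2n)^{2n}}{2\sin\pi n}(1+o(1)),\qquad n\to\infty,\quad\Re n\ge0,\quad|\Im n|\ge k.
$$
In particular, $|G(x\pm ik)|\le C^{x+1}/\Gamma(x+1)^2$ for $x\ge0$. Let $H\to\infty$ through values with $R(iH)=-1$. On the ray $n=x+iH$, $x\ge0$, we have $R=i(iek/2n)^{2n}(1+o(1))$, and the logarithmic derivative of the main term is $2\ln(ik/2n)$. Hence $|R|\le2(2H/k)^{-2x}$, and $\Re R<0$ for $x\le1$. So $|G(x+iH)|\le C(2H/k)^{-2x}$.

For $t\in i\R_+$ we can therefore sum the residues of $Ge^{nt}$ in $k<\Im n<H$, using $\tilde G$ as in Appendix 1, and let $H\to\infty$. The result is
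\begin{equation}\label{Pint}
P(t)=\frac{ie^{ikt}}{2\pi t}+\frac1{4\pi i}\Big(\int_{-ik}^{-ik+\infty}Ge^{-nt}dn-\int_{ik}^{ik+\infty}Ge^{nt}dn\Big),
\end{equation}
where the first term comes from the jump of $\tilde G$ on the imaginary axis. This formula continues $P$ to the whole plane. It shows that $P(t)-i/(2\pi t)$ is entire, and that for fixed $k$ its growth in horizontal strips is at most $\exp(Ce^{|s|/2})$.

Since $G-1$ is odd,
$$
\frac1{2\pi i}\,{\rm p.v.}\!\int_{ik}^{-ik}G\cosh nt\,dn=-\frac{\sin kt}{\pi t}.
$$
So by (\ref{Pint}), $P(t)+P(-t)$ is the integral of $\frac1{2\pi i}G\cosh nt$ around the half-strip $\Re n>0$, $|\Im n|<k$. This integral equals $\frac12T_0+\sum_{n\ge1}(-1)^nT_n\cosh nt=\frac12F(t)$.

Now let $k\to\infty$. On the line $\Im t=2\eta$ the series gives $|P|\le C$. On the line $\Im t=-2\eta$ we have $P(t)=\frac12B(t+i\pi)-P(-t)$, and by Lemma \ref{LB} this is $O(e^{3\eta k\cosh(s/2)})$. Thus the entire function $tP(t)e^{-4\eta k\cosh(t/2)}$ is bounded on both lines, uniformly in $k$. The Phragm\'en--Lindel\"of principle gives (\ref{Pb}).$\quad\blacksquare$

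\medskip\noindent
{\bf Proof of Lemma \ref{LF}}. Take $\psi\in C_0^\infty(1,2)$ with $\psi\ge0$ and $\int\psi=1$. For a function $V(k)$ put $\mathsf M[V]=\int\psi(x)V(\bar kx)\,dx$. Let $\ell^*=k+\omega_1k^{1/3}$. We claim that, as $\bar k\to\infty$,
\begin{equation}\label{mean}
\mathsf M\big[k^{-1/3}P(t)e^{-il\ell^*t}\big]\to\begin{cases}A_1^0/2,&l=1,\\0,&l=0,-1.\end{cases}
\end{equation}

By (\ref{Pint}), $P(t+iy)\to P(t)$ as $y\to+0$, uniformly in $k\in[\bar k,2\bar k]$. So we may insert the series for $P(t+iy)$. Its $m$th term gives an integral in $x$ with the phase $t(\ell_m-l\ell^*)$ and the amplitude $\frac12\psi k^{-1/3}A_me^{-y\ell_m}$.

Let $m\ge m_0$ and put $L=L_m(\bar k)$. By (\ref{high2}), $L_m$ is comparable with $L$ on $[\bar k,2\bar k]$. The derivatives of the amplitude in $x$ are bounded uniformly in $m$ and $y$, and the derivatives of the phase of order at least $2$ are $O(L)$. By (\ref{high1}), $k\,\partial_kL_m\ge C^{-1}m^{1/2}k^{1/3}$. After increasing $m_0$, this exceeds $\omega_1k^{1/3}$, and then the first derivative of the phase is at least $C^{-1}L^{3/4}$.

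Each integration by parts therefore gains a factor $L^{-1/2}$, and the $m$th term is $O(L^{-3})=O(m^{-2}\bar k^{-1})$. The sum of these terms tends to $0$. In the finitely many terms with $m<m_0$ we put $y=0$ and use (\ref{low}). Their means tend to $0$ unless $m=l=1$. This proves (\ref{mean}).

For real $t$ we have $F(t)=4\Re P(t)$, and so
$$
\mathsf M\big[k^{-1/3}F(t)(1\pm\cos\ell^*t)\big]\to\pm A_1^0.
$$
The weights $1\pm\cos\ell^*t$ lie between $0$ and $2$. Hence $\limsup\big(\pm k^{-1/3}F(t)\big)\ge A_1^0/2$.$\quad\blacksquare$

\end{document}
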